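\documentclass[aip,reprint,onecolumn,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Arbitrary locking diagrams in simple neural circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article solves a design problem for periodically driven neural circuits that has been approached by numerical search. We prove that, given finitely many distinct periodic stimuli of positive amplitude and a positive integer for each, there is one Wilson--Cowan circuit of two populations which answers every stimulus with a stable subharmonic of the prescribed period. Each response attracts all but an arbitrarily small fraction of the initial states. In particular, the objective function introduced by Alonso to measure the diversity of subharmonics attains its ideal value of zero, for any number of periods. We also determine the limiting fraction of a continuous domain of stimuli that these circuits assign to each period. The circuits have two large weights and widely separated timescales.
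\end{abstract}

\maketitle

\begin{quotation}
A circuit that receives a rhythmic signal may repeat its activity once per cycle, or only once every several cycles. Numerical searches have found circuits of two neural populations in which many of these ratios occur for similar signals. Here we show that, on any finite list of signals, the ratios can be chosen freely. The circuit fires a burst of pulses in each cycle, and the part of a pulse left over at the end of the burst is remembered in the next cycle. A single parameter adjusts this remainder for all the signals independently.
\end{quotation}

\section{Introduction}

Neural populations are constantly exposed to rhythms generated elsewhere in the nervous system \cite{buzsaki}. Their responses need not share the period of the input. Subharmonic entrainment has been proposed as a source of the variety of respiratory gestures in birdsong \cite{trevisan}, and has been evoked by periodic stimulation in songbirds \cite{mendez}. This raises the question of how many different responses a small circuit can hold, and how freely they can be assigned to its inputs.

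The standard setting for this question is the Wilson--Cowan model \cite{wc}. Periodic forcing of this model is known to produce multiple attractors \cite{decker} and nonlinear resonances \cite{veltz}, and its locking regions have been computed for particular connectivities \cite{perez,yoshikawa}. Families of cycle-skipping states have been derived for a larger circuit with delays \cite{ferrario}. Recently, tongues and chaos were studied numerically in forced mean-field models of spiking populations \cite{contreras}. These works start from a circuit and describe its responses.

The closest work to ours is that of Alonso \cite{alonso}, who posed the inverse problem. He assigned a locking period to each point of a grid of stimuli, and used a genetic algorithm to find circuits for which the periods $1,\dots,10$ occur about equally often. The resulting diagrams are intricate. The search does not tell whether an even distribution can be reached, whether this remains possible for more periods, or which diagrams can occur. We know of no later answer to these questions.

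This article shows that every diagram on every finite set of stimuli of positive amplitude occurs, for the same equations and the same waveform. The stimuli may differ in frequency, amplitude and offset at once. The construction uses three earlier ideas. Integrate-and-fire models, including those with a modulated threshold, lead to discontinuous circle maps \cite{glass,keener,granados}. The simplest such map, the contracted rotation, arose as a neuron model \cite{nagumo} and has explicitly known tongues \cite{ding,bugeaud,laurent}. Finally, an irrational winding of a torus can fit arbitrary data with one parameter, as is done in feedforward networks with oscillating activation functions \cite{sontag,yarotsky}. Our circuits have the usual monotone sigmoid, so the winding must be produced by the dynamics. The main steps are to derive a contracted rotation from the Wilson--Cowan equations and to prove that distinct stimuli wind at rationally independent rates.

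Section II defines locking, the objective function and the circuits. Section III states and proves the results. Section IV discusses their scope and the questions that remain.

\section{Methods}

\subsection{Definition of locking period}

Consider a planar system driven with period $\tau$, with states in the unit square. A \emph{stable response of period $n$} is a solution for which $n\tau$ is the least multiple of $\tau$ that is a period, and whose Floquet multipliers lie inside the unit circle. Its \emph{basin} is the set of states at $t=0$ whose solutions converge to it or to one of its translates by a multiple of $\tau$. The \emph{locking period} of an initial state $x_0$ in this basin is $n$.

In Ref.~\onlinecite{alonso} this integer is estimated by a finite test. After $M_t$ transient cycles, the test returns the first $n\le M$ for which the state recurs after $n$ cycles with squared error below $\epsilon$, and returns $M+1$ if there is none. If $x_0$ has locking period $n$, the test applied to the exact solution returns $\min(n,M+1)$ once $\epsilon$ is small enough and $M_t$ is large enough.

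\subsection{Objective function}

A \emph{locking diagram} on $N$ stimuli is the list of their locking periods. If $L_j$ of these equal $j$, the objective function of Ref.~\onlinecite{alonso} is
\begin{equation}\label{cost}
\mathcal C=\sum_{j=1}^M\Big(\frac{L_j}{N}-\frac1M\Big)^2 .
\end{equation}
It vanishes exactly when each period $1,\dots,M$ occurs $N/M$ times.

\subsection{The model}

The circuits are
\begin{equation}\label{model}
\begin{aligned}
\dot x_1/\tau_1&=-x_1+S\big(C_{11}x_1+C_{12}x_2+\rho_1+\gamma(t)\big),\\
\dot x_2/\tau_2&=-x_2+S\big(C_{21}x_1+C_{22}x_2+\rho_2\big),
\end{aligned}
\end{equation}
with $S(x)=1/(1+e^{-x})$ and rates $\tau_1,\tau_2>0$. A stimulus $\alpha=(\omega,A,\rho)$, with $\omega>0$, is the signal
\[
\gamma(t)=\rho+A\,g(\omega t),\qquad \tau=2\pi/\omega .
\]
The waveform $g$ is any fixed positive, real analytic, $2\pi$-periodic function with exactly two critical points per period, both nondegenerate, and with its maximum at $0$. This includes the waveform $g(\theta)=S(0.75(\cos\theta+1))$ of Ref.~\onlinecite{alonso}.

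\begin{table}[h]
\begin{tabular}{cccccccc}
$\tau_1$&$C_{11}$&$C_{12}$&$\rho_1$&$\tau_2$&$C_{21}$&$C_{22}$&$\rho_2$\\
\hline\hline
$1/\mu$&$a$&$-K$&$\ c+(H-a)/2\ $&$b$&$\Lambda$&$0$&$-\Lambda/2$
\end{tabular}
\caption{The family of circuits used in the proofs. The weight $a>4$ is determined by $H$ through Eq.~(\ref{hyst}). The parameters are chosen in the order $(b,c)$, $H$, $K$, $\mu$, $\Lambda$.}
\label{table}
\end{table}

We use the excitatory--inhibitory circuits of Table~\ref{table}. Given $H>0$, define $r\in(0,1)$, $a$ and $x_\pm$ by
\begin{equation}\label{hyst}
H=\frac{4r}{1-r^2}-4\,\mathrm{artanh}\,r,\qquad a=\frac4{1-r^2},\qquad x_\pm=\frac{1\pm r}2 .
\end{equation}
The first expression increases from $0$ to $\infty$, so $r$ is unique. With $x=x_1$, $u=Kx_2$, $\Gamma=c+\gamma$ and $w=\Gamma-u$, the equations become
\begin{equation}\label{scaled}
\begin{aligned}
\mu\dot x&=f(x,w):=-x+S\big(a(x-\tfrac12)+\tfrac H2+w\big),\\
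\dot u&=-bu+bK\,S\big(\Lambda(x-\tfrac12)\big).
\end{aligned}
\end{equation}
The sign of $f$ is that of $w-W(x)$, where $W(x)=\log\frac{x}{1-x}-a(x-\frac12)-\frac H2$. The function $W$ increases up to $W(x_-)=0$, decreases through $W(\frac12)=-\frac H2$ to $W(x_+)=-H$, and then increases again. Thus the first population is a switch with hysteresis $H$. It has the symmetry
\begin{equation}\label{sym}
f(1-x,-H-w)=-f(x,w).
\end{equation}

Two simpler models will be compared with (\ref{scaled}). In the \emph{relay model}, $\dot u=-bu$ in the off state and $\dot u=b(K-u)$ in the on state. The relay turns on when $w=0$ and off when $w=-H$. In the \emph{pulse model} the on state is instantaneous:
\begin{equation}\label{pulse}
\dot u=-bu\quad\text{while }u>\Gamma(t),\qquad u\mapsto u+H\quad\text{when }u=\Gamma(t).
\end{equation}
We take $u$ to be right-continuous.

Put $G=e^{bt}\Gamma$ and $D=\dot\Gamma+b\Gamma=e^{-bt}\dot G$. The pair $(b,c)$ is \emph{admissible} for a stimulus if $\max\Gamma>0$ and $D$ has exactly two zeros per cycle, both simple. On a compact set of stimuli with $A>0$, and for bounded $c$, the second condition holds for all small $b>0$.

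Let $t_e$ be a local maximum of $G$. Then $\Gamma(t_e)>0$, and there is a unique $t_r\in(t_e,t_e+\tau)$ with $G(t_r)=G(t_e)$. We call $(t_e,t_r)$ the \emph{quiet phase} and $[t_r,t_e+\tau]$ the \emph{burst}. We have $G<G(t_e)$ in the quiet phase, and $D>0$ in the burst except at its end. Define
\begin{equation}\label{three}
\lambda=e^{-b(t_r-t_e)}\in(0,1),\qquad
\Phi=\int_{t_r}^{t_e+\tau}D\,dt,\qquad
\kappa=\frac b2\,(t_e+\tau-t_r).
\end{equation}
By the implicit function theorem, these depend analytically on $b$, $c$ and the stimulus. They do not depend on $H$.

\section{Results}

The main result is that the locking diagram can be prescribed point by point.

\begin{theorem}\label{main}
Let $\alpha_1,\dots,\alpha_N$ be distinct stimuli with positive amplitudes, and let $n_1,\dots,n_N$ be positive integers. Let $\delta>0$ and $x_0\in[0,1]\times(0,1]$. There is a nonempty open set of circuits (\ref{model}) with the following property. For every $i$, the circuit driven by $\alpha_i$ has a stable response of period $n_i$, whose basin contains $x_0$ and has area greater than $1-\delta$.
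\end{theorem}

\begin{corollary}\label{zero}
For every $M$ and every grid of $N$ stimuli with positive amplitudes, where $M$ divides $N$, the objective function (\ref{cost}) vanishes on a nonempty open set of circuits.
\end{corollary}

The corollary follows by using each of the integers $1,\dots,M$ equally often. Positive amplitudes are necessary in Theorem~\ref{main}, because a nonconstant periodic solution of an autonomous system has a multiplier equal to one. Two populations are also necessary. With one population the stroboscopic map is an increasing map of an interval, and only period one occurs.

The second result describes the diagrams of these circuits at infinite resolution.

\begin{theorem}\label{area}
Let $\mathcal A$ be a compact rectangle of stimuli with $A>0$, in the $(\omega,A)$ plane or the $(\rho,A)$ plane, and let $(b,c)$ be admissible on $\mathcal A$. Let $f_n$ be the fraction of $\mathcal A$ on which the circuit of Table~\ref{table} has a stable response of period $n$ with a basin of area greater than $1/2$. If $\Lambda\to\infty$, $\mu\to0$, $K\to\infty$ and $H\to0$, in this order, then
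\begin{equation}\label{law}
f_n\longrightarrow \varphi(n)\Big\langle\frac{(1-\lambda)^2\lambda^{n-1}}{1-\lambda^n}\Big\rangle_{\mathcal A}.
\end{equation}
Here $\varphi$ is Euler's function, the brackets denote the average over $\mathcal A$, and the inner limits may be taken as upper or lower limits. The values (\ref{law}) are positive and add up to one.
\end{theorem}

We first study the pulse model, then show that distinct stimuli can be tuned independently, and finally return to the smooth circuit.

\medskip\noindent\textbf{The return map.}
A solution of (\ref{pulse}) is \emph{regular} if $D>0$ at each of its pulses. A pulse with $D=0$ can occur only at $t_e$ modulo $\tau$. We record the state at the end of a burst by the remainder $y=(u-\Gamma)/H$, and write $P(y)$ for its value one cycle later.

\begin{lemma}\label{return}
Let $(b,c)$ be admissible. For small $H$, the map $P$ sends $(0,1]$ into itself, and as $H\to0$
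\begin{equation}\label{rot}
P(y)\equiv\lambda y+s+o(1)\pmod 1,\qquad s=-\Phi/H-\kappa .
\end{equation}
Fix $\eta>0$. At points where $P(y)\le1-\eta$, the solution is regular during the cycle, $P$ is smooth, and $0<P'(y)\le\lambda+o(1)$. The errors are uniform in $y$ and on compact sets of stimuli for which $(b,c)$ is admissible.
\end{lemma}

\begin{proof}
The quantity $e^{bt}u$ is constant between pulses, and a pulse occurs when $G$ reaches it. Hence there is no pulse in the quiet phase, and the pulses $t_1<\dots<t_k$ of the burst satisfy
\begin{equation}\label{times}
G(t_1)=G(t_e)+Hye^{bt_e},\qquad G(t_{j+1})=G(t_j)+He^{bt_j}.
\end{equation}
Since $G$ is strictly increasing in the burst, the largest gap between consecutive points of $t_r,t_1,\dots,t_k,t_e+\tau$ tends to zero with $H$.

Between pulses, $d=u-\Gamma$ obeys $\dot d=-D-bd$. Also $d(t_r)=\lambda Hy$. Therefore $0<d\le H$ throughout the burst, and $P(y)\in(0,1]$. On any compact subinterval of $[t_r,t_e+\tau)$ the gaps are $O(H)$, and between two pulses $d$ falls from $H$ to $0$ with a slope that is constant up to $O(H)$. Its mean there is $H/2+O(H^2)$. It follows that $b\int_{t_r}^{t_e+\tau}d\,dt=H\kappa+o(H)$. Adding the changes of $u$ over one cycle gives
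\[
H\big(P(y)-y\big)=kH-(1-\lambda)\big(\Gamma(t_e)+Hy\big)-b\int_{t_r}^{t_e+\tau}\Gamma\,dt-H\kappa+o(H).
\]
Because $\lambda\Gamma(t_e)=\Gamma(t_r)$, the terms without $H$ add up to $-\Phi$. Thus $P(y)=\lambda y+s+k+o(1)$, which is (\ref{rot}).

If $P(y)<1$, there is no pulse at $t_e+\tau$, so the solution is regular. Let $z_0=e^{bt_e}u(t_e)$, and let $z_j$ be the value of $e^{bt}u$ after the $j$th pulse. From $G(t_j)=z_{j-1}$ and $z_j=z_{j-1}+He^{bt_j}$ we obtain
\begin{equation}\label{deriv}
\frac{dz_j}{dz_{j-1}}=1+\frac{bH}{D(t_j)},\qquad
P'(y)=e^{-b\tau}\prod_{j=1}^k\Big(1+\frac{bH}{D(t_j)}\Big).
\end{equation}
The function $D$ decreases near $t_e+\tau$ and is bounded away from zero in the rest of the burst. For $j<k$, Eq.~(\ref{times}) therefore gives
\[
H=\int_{t_j}^{t_{j+1}}e^{b(t-t_j)}D\,dt\le(1+o(1))\,D(t_j)\,(t_{j+1}-t_j).
\]
For the last pulse, $G(t_e+\tau)-G(t_k)=H\big(e^{bt_k}-P(y)e^{b(t_e+\tau)}\big)$. This is at least a positive constant times $H$ when $P(y)\le1-\eta$. The zero of $D$ at $t_e+\tau$ is simple, so $H/D(t_k)=O(\sqrt H)$. Summing these bounds yields
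\[
\log P'(y)\le-b\tau+b(t_e+\tau-t_r)+o(1)=\log\lambda+o(1).\qedhere
\]
\end{proof}

The limit in (\ref{rot}) is a contracted rotation. The next lemma is known \cite{ding,bugeaud,laurent,janson}. We include a proof because we must allow both values, $0$ and $1$, at the discontinuity.

\begin{lemma}\label{tongue}
Let $0<\lambda<1$, and let $p$ be coprime to $n\ge1$. There is an open arc $T_{p/n}(\lambda)\subset\mathbb R/\mathbb Z$, continuous in $\lambda$ and of length $(1-\lambda)^2\lambda^{n-1}/(1-\lambda^n)$, with the following properties. For $s\in T_{p/n}(\lambda)$ there are points $0<Y_0<\dots<Y_{n-1}<1$, continuous in $(\lambda,s)$, such that
\begin{equation}\label{cycle}
Y_{m+p}\equiv\lambda Y_m+s\pmod1,
\end{equation}
with indices modulo $n$. Every sequence $y_k\in[0,1]$ with $y_{k+1}\equiv\lambda y_k+s$ is within $\lambda^{k-n}$ of this cycle for $k\ge n$. Arcs belonging to different fractions $p/n$ modulo one are disjoint.
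\end{lemma}

\begin{proof}
Place the points so that the arcs $I_m=[Y_{m-1},Y_m]$, $1\le m<n$, and $I_0=[0,Y_0]\cup[Y_{n-1},1]$ have lengths
\[
|I_{jp}|=\lambda^{j-1}\frac{1-\lambda}{1-\lambda^n},\qquad j=1,\dots,n .
\]
These lengths add up to one, and $Y_0\in(0,|I_0|)$ is free. Set $s\equiv Y_p-\lambda Y_0$. Since $|I_{m+p}|=\lambda|I_m|$ for $m\neq0$, Eq.~(\ref{cycle}) follows by induction on $m$. As $Y_0$ varies, $s$ covers an arc of length $(1-\lambda)|I_0|$, as stated.

For $m\ne0$ the map carries $I_m$ onto $I_{m+p}$, so every sequence enters $I_0$ in fewer than $n$ steps. The next $n$ iterates of $y\in[0,Y_0]$ are $Y_{jp}-\lambda^j(Y_0-y)$. They lie in $I_{jp}$ for $j<n$, and in $(0,Y_0]$ for $j=n$. The same argument applies to $[Y_{n-1},1]$. This proves convergence. The cycle is therefore unique, and it determines $p/n$.
\end{proof}

\noindent\textbf{Distinct stimuli are independent.}
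By (\ref{rot}), the parameter $s$ winds around the circle at the rate $-\Phi$ as $1/H$ grows. We need these rates to be unrelated for different stimuli.

Let $m_i=\rho_i+A_ig(0)$ be the peak of the $i$th stimulus. Put $c_0=-\min_i m_i$ and fix $c_1>c_0$. Choose $b_0$ so that, for every $i$, all pairs with $0<b<b_0$ and $-m_i<c<c_1$ are admissible for $\alpha_i$.

\begin{lemma}\label{indep}
For distinct stimuli with positive amplitudes, the functions $\Phi_1,\dots,\Phi_N$ of $(b,c)$ are linearly independent on $(0,b_0)\times(c_0,c_1)$. Consequently, for almost every $(b,c)$ in this rectangle, their values are linearly independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
\emph{Scaling.} For a stimulus with peak $m$, write $\theta=\omega t$, $\beta=b/\omega$ and $\nu=(c+m)/A$. Put
\[
\psi(\theta)=g(0)-g(\theta),\qquad \chi(\theta)=\nu-\psi(\theta),\qquad h(\theta)=e^{\beta\theta}\chi(\theta).
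\]
Let $\theta_e$ be the local maximum of $h$ at the end of the burst that contains $\theta=0$, and let $\theta_1<\theta_e$ be the beginning of that burst. Then
\begin{equation}\label{level}
h(\theta_1)=e^{-2\pi\beta}h(\theta_e),\qquad
\Phi=A\,F(\beta,\nu),\qquad F=\int_{\theta_1}^{\theta_e}(\chi'+\beta\chi)\,d\theta .
\end{equation}

For $0<\nu<\nu_0$, with $\nu_0$ small, $\chi$ is positive on an interval $(\theta_-,\theta_+)$ around $0$, vanishes at its ends, and satisfies $\chi''<0$ there. The length $\ell(\nu)=\theta_+-\theta_-$ increases strictly with $\nu$ and tends to zero with $\nu$. On this interval $(\log h)''<0$ for every $\beta>0$. Hence $h$ has a unique, nondegenerate maximum $\theta_e$, and takes the value $e^{-2\pi\beta}h(\theta_e)$ at exactly two points $\theta_1<\theta_e<\theta_2$, with nonzero slope. The function
\[
\Delta(\beta,\nu)=\int_{\theta_1}^{\theta_2}(\chi'+\beta\chi)\,d\theta
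\]
is therefore analytic on the whole strip $\beta>0$, $0<\nu<\nu_0$.

\emph{The branch point at $\nu=0$.} Fix $\beta$. Near $\nu=0$, the point $\theta_e$ is analytic in $\nu$ and $h(\theta_e)=\nu+O(\nu^2)$. By the analytic Morse lemma, $h=h(\theta_e)-\vartheta^2$ in a local coordinate $\vartheta(\theta,\nu)$ that increases with $\theta$. The points $\theta_1,\theta_2$ correspond to
\[
\vartheta=\mp\sqrt{(1-e^{-2\pi\beta})\,h(\theta_e)} .
\]
They are thus the values of one analytic function at $\sqrt\nu$ and $-\sqrt\nu$. It follows that $F=\widetilde F(\sqrt\nu)$, with $\widetilde F$ analytic near zero, and that
\begin{equation}\label{odd}
\widetilde F(\sqrt\nu)-\widetilde F(-\sqrt\nu)=\Delta(\beta,\nu).
\end{equation}

\emph{Large $\beta$.} Fix $\nu\in(0,\nu_0)$ and let $\beta\to\infty$. The critical point satisfies $\beta\chi(\theta_e)=\psi'(\theta_e)$. Hence $\theta_e>0$, $\beta(\theta_+-\theta_e)\to1$, and $\beta\chi(\theta_e)\to\psi'(\theta_+)>0$. For $j=1,2$,
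\[
\chi(\theta_j)=\chi(\theta_e)\,e^{-\beta(2\pi+\theta_j-\theta_e)} .
\]
Both values are exponentially small. Since $\chi$ decreases on $(0,\theta_+)$ and $\chi(\theta_1)<\chi(\theta_e)$, we have $\theta_1<0$. Consequently $\theta_1-\theta_-=O(\chi(\theta_1))$ and $\theta_+-\theta_2=O(\chi(\theta_2))$, and so
\[
\chi(\theta_1)=\frac{\psi'(\theta_+)}{e\beta}\,e^{-\beta(2\pi-\ell)}(1+o(1)),\qquad \chi(\theta_2)=O(e^{-2\pi\beta}/\beta).
\]
With $V(\nu)=\int_{\theta_-}^{\theta_+}\chi\,d\theta$, we have $\int_{\theta_1}^{\theta_2}\chi\,d\theta=V+O(\chi(\theta_1)^2)$. Therefore
\begin{equation}\label{asym}
\Delta(\beta,\nu)=\beta V(\nu)-\frac{\psi'(\theta_+)}{e\beta}\,e^{-\beta(2\pi-\ell(\nu))}(1+o(1)).
\end{equation}

\emph{Independence.} Suppose that $\sum k_i\Phi_i=0$ on the rectangle, where the sum runs over a nonempty set of indices with $k_i\ne0$. Let $m_*$ be the lowest peak among them. By analyticity the relation holds for $-m_*<c<c_1$. Fix $b$ and put $c=-m_*+z^2$. Every term is analytic in $z$ near zero, and those with $m_i>m_*$ are even in $z$. Taking the odd part and using (\ref{odd}) gives
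\begin{equation}\label{relation}
\sum_{i:\,m_i=m_*}k_iA_i\,\Delta\big(b/\omega_i,\,z^2/A_i\big)=0 .
\end{equation}
By analytic continuation, first in $z$ and then in $b$, this holds whenever $0<z^2<\nu_0\min_iA_i$ and $b>0$.

The stimuli in (\ref{relation}) have the same peak, so their pairs $(\omega_i,A_i)$ are distinct. For a fixed small $z>0$, the rates $\big(2\pi-\ell(z^2/A_i)\big)/\omega_i$ are then distinct as well. Indeed, they have different limits as $z\to0$ if the frequencies differ, and $\ell$ is strictly increasing if only the amplitudes differ.

Now insert (\ref{asym}) in (\ref{relation}) and let $b\to\infty$. The terms linear in $b$ must cancel. Among the remaining terms, the one with the smallest rate dominates and has a nonzero coefficient. This is a contradiction.

Finally, each nontrivial rational relation between the values holds only on the zero set of a nonzero analytic function. There are countably many such sets, and each has measure zero.
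\end{proof}

\noindent\textbf{From pulses to the smooth circuit.}
Slow passage through a fold is a classical subject \cite{mishchenko,szmolyan}. The scalar form of (\ref{scaled}) allows a short direct proof of the convergence we need, including derivatives.

\begin{lemma}\label{reduce}
Fix $b,c,H$ and a time interval $[t',t'']$. The following limits are locally uniform in the initial value of $u$ and in the stimulus.

(a) Consider a regular solution of the pulse model with $u>\Gamma+H$ at both ends of the interval. For large $K$, the relay solution that starts off, with the same initial value, switches transversally and is off at $t''$. Its flow map $R:u(t')\mapsto u(t'')$ converges in $C^1$ to that of the pulse model as $K\to\infty$.

(b) Fix $K$. Consider a relay solution that switches transversally, is off at both ends, and has $w(t')<-H$ and $w(t'')<0$. Let $(x,u)\mapsto(X,U)$ be the flow map of (\ref{scaled}). As $\Lambda\to\infty$ and then $\mu\to0$, we have $U\to R(u)$, and $X$ tends to a point of $(0,x_-)$, uniformly for $x\in[0,1]$. For $x\in[0,x_-]$, moreover,
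\[
\partial_uU\to R'(u),\qquad \partial_xU\to0,\qquad \partial_xX\to0,\qquad \partial_uX=O(1).
\]
\end{lemma}

\begin{proof}
(a) For large $K$, $\dot w<0$ during an on phase. If the phase starts at time $t$, it ends at $t+\sigma/K$, where
\[
K(1-e^{-b\sigma/K})+\Gamma(t)e^{-b\sigma/K}-\Gamma(t+\sigma/K)=H .
\]
The left side tends to $b\sigma$ in $C^1$ on bounded sets. By the implicit function theorem, the final time and the final value of $u$ tend in $C^1$ to $t$ and $\Gamma(t)+H$. The off phases are the same in both models and end transversally. Composing finitely many phases proves (a).

(b) \emph{The limit $\Lambda\to\infty$.} Replace $S(\Lambda(x-\frac12))$ by the step function. We show below that, for small $\mu$, the resulting solutions meet $x=\frac12$ finitely often, always with $\dot x\ne0$. Away from this line the vector fields converge in $C^1$. Near a crossing, use $x$ as the independent variable:
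\[
\frac{dt}{dx}=\frac\mu f,\qquad \frac{du}{dx}=\frac{\mu b\,\big(KS(\Lambda(x-\frac12))-u\big)}{f}.
\]
The right sides and their derivatives in $(t,u)$ converge boundedly for $x\neq\frac12$. Dominated convergence and Gronwall's inequality give convergence of the solutions and of the variational equations. It therefore suffices to treat the step function.

\emph{One off phase.} Suppose that a phase starts at a time $t_0$ with $x\le\frac12$ and $w<-H/2$, and let $q$ be any component of its initial data. Until $x$ next reaches $\frac12$, the variable $u$ decays freely. So $w=w(t,q)$ is an explicit smooth function, independent of $\mu$. Suppose that it first vanishes at $T(q)$, with $w_t>0$ there. We claim that the time $T_\mu$ at which $x$ next reaches $\frac12$ converges to $T$ in $C^1$.

Initially $f$ is negative and bounded away from zero on $[x_-,\frac12]$, so $x$ enters $[0,x_-]$ within a time $O(\mu)$. It stays there until $T$, since $f(x_-,w)<0$ for $w<0$. Fix a small $\eta>0$. For $t\in[T+\eta/2,T+\eta]$, the function $f$ has a positive lower bound on $[0,\frac12]$. Hence $T<T_\mu<T+\eta$ for small $\mu$, and $\dot x(T_\mu)>0$.

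For $x\le x_-$ and $w<0$, the argument of $S$ in $f$ is below $\log(x_-/(1-x_-))$, the negative point at which $aS'=1$. Thus $f_x\le-\sigma<0$ from the end of the initial layer until $T-\eta/2$, where $\sigma$ depends on $\eta$ but not on $\mu$. Define
\[
Z(t,t_*)=\exp\Big(\frac1\mu\int_{t_*}^tf_x\Big).
\]
Then $Z(t,t_*)=O(e^{-\sigma(t-t_*)/\mu})$ for $t_0\le t_*\le t\le T-\eta/2$.

The functions $\xi=\partial_qx$ and $v=\dot x$ satisfy
\[
\mu\dot\xi=f_x\xi+f_ww_q,\qquad \mu\dot v=f_xv+f_ww_t .
\]
They are $O(1/\mu)$ at $t_0$, and hence $O(1)$ at $T-\eta$. Put
\[
B=\frac1\mu\int_{T-\eta}^{T_\mu}Z(T_\mu,t)\,f_ww_t\,dt .
\]
Both $f_w$ and $w_t$ have positive lower bounds on this interval. For $t\in[T-\eta,T-\eta/2]$ we have $Z(T_\mu,t)\ge Z(T_\mu,T-\eta)\,e^{\sigma(t-T+\eta)/\mu}$. It follows that $Z(T_\mu,T-\eta)=o(B)$, and variation of constants gives $v(T_\mu)=(1+o(1))B$.

Let $\varrho=w_q/w_t$ at $T$, so that $\partial_qT=-\varrho$. On $[T-\eta,T+\eta]$ we have $|w_q-\varrho w_t|\le O(\eta)\,w_t$. Variation of constants for $\xi-\varrho v$ therefore gives $|\xi-\varrho v|\le(O(\eta)+o(1))B$ at $T_\mu$. Hence
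\[
\partial_qT_\mu=-\xi(T_\mu)/v(T_\mu)=\partial_qT+O(\eta)+o(1).
\]
Since $\eta$ is arbitrary, the claim follows.

\emph{Composition.} By the symmetry (\ref{sym}), the same claim holds for on phases. Each phase ends with $w$ close to $0$ or $-H$, as the next phase requires. Thus the switching times, and the values of $u$ at these times, converge in $C^1$ to those of the relay, which do not depend on the initial value of $x$.

In the last phase $w<0$ throughout. The bound on $Z$ shows that $X$ tends to the root of $f(\cdot,w(t''))$ in $(0,x_-)$, and that its derivatives with respect to the data of that phase are bounded. If there is no switching, the same bound gives $\partial_xX\to0$ directly. This proves the assertions for $x\le\frac12$.

If the initial value exceeds $\frac12$, then $w<-H$ brings it down to $\frac12$, transversally, in a time $O(\mu)$. This changes $u$ by $O(\mu)$ and does not affect the limits of $X$ and $U$.
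\end{proof}

\noindent\textbf{Prescribing the diagram.}
We can now assemble the circuit.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: choice of $b$, $c$ and $H$.} By Lemma~\ref{indep}, choose an admissible $(b,c)$ for which $\Phi_1,\dots,\Phi_N$ are rationally independent. Kronecker's theorem \cite{hardy} states that for such numbers the half-line $\{t(\Phi_1,\dots,\Phi_N):t\ge t_*\}$ is dense in $(\mathbb R/\mathbb Z)^N$, for every $t_*$. Fix a closed arc of positive length inside each $T_{1/n_i}(\lambda_i)$. There are then arbitrarily small $H$ for which every $s_i=-\Phi_i/H-\kappa_i$ lies in its arc. In the next steps we treat one stimulus at a time, and write its tongue as $T_{p/n}$.

\emph{Step 2: the pulse model locks.} Choose $\eta>0$, uniformly for $s$ in the closed arc, so that the intervals $J_m=[Y_m-\eta,Y_m+\eta]$ are disjoint and lie in $(\eta,1-\eta)$. By Lemma~\ref{return}, for small $H$ the map $P$ sends $J_m$ into the interior of $J_{m+p}$, with $0<P'\le(1+\lambda)/2$. So $P$ has an attracting cycle of period $n$.

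Every orbit of $P$ enters one of the $J_m$. To see this, fix $k\ge n$ with $\lambda^{k-n}<\eta/2$. Suppose that, along a sequence $H\to0$, some orbit is outside these intervals at step $k$. By (\ref{rot}), a subsequence of the orbit segments converges to a sequence of the kind considered in Lemma~\ref{tongue}, which contradicts that lemma.

Let $t_*$ be the midpoint of the quiet phase. For $y\in(0,1]$,
\[
u(t_*)-\Gamma(t_*)\ge e^{-bt_*}\big(G(t_e)-G(t_*)\big)>H
\]
when $H$ is small. We now fix $H$. Let $J$ be the interval of values $u(t_*)$ that corresponds to $J_0$. Over $n$ cycles the pulse model maps $J$ into its interior by a contraction, along regular solutions.

\emph{Step 3: the circuit locks.} By Lemma~\ref{reduce}(a), the relay does the same for large $K$. By Lemma~\ref{reduce}(b), for small $\mu$ and then large $\Lambda$, the flow of the circuit over $n$ cycles maps $Q=[0,x_-]\times J$ into its interior. Its derivative has the form
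\[
\begin{pmatrix}o(1)&O(1)\\ o(1)&R'+o(1)\end{pmatrix},\qquad \sup_J|R'|<1 .
\]
This is a contraction in the norm $\max(\sigma|x|,|u|)$ for a small fixed $\sigma>0$. The fixed point gives an exponentially stable periodic solution that attracts $Q$. At the times $t_*+j\tau$, $0\le j<n$, it visits $n$ disjoint intervals of values of $u$. Its period is therefore exactly $n$.

\emph{Step 4: the basin.} Fix $\bar u>\max\Gamma+H$, and start the pulse model at $t=0$ in $E=[\bar u,\bar ue^{b\tau}]$. Along regular segments, each $z_j$ is a smooth function of the initial value, with positive derivative by (\ref{deriv}). A first irregular pulse requires $z_j=G(t_e+m\tau)$ for some integers $j,m$. Hence only countably many initial values give irregular solutions.

Every solution eventually fires, because $G(t_e+m\tau)\to\infty$. At the end of that burst it has $y\in(0,1]$. By Step 2, it lies in the interior of $J$ at some time $t_*+m\tau$.

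Given $\delta'>0$, take a compact set $E'\subset E$ of regular initial values with $|E\setminus E'|<\delta'$. By compactness and Lemma~\ref{reduce}(a), for all large $K$ the relay also carries every point of $E'$ to the interior of $J$, with transversal switchings. The same is then true of
\[
\mathcal U=\bigcup_{j\ge0}e^{jb\tau}E',
\]
since a point of $e^{jb\tau}E'$ decays freely to $E'$ in $j$ cycles. Summing a geometric series gives
\[
\frac{|[0,K]\setminus\mathcal U|}{K}\le\frac{\bar u}K+\frac{\delta'}{\bar u(1-e^{-b\tau})}.
\]
This is less than $\delta$ when $\delta'$ is small and $K$ is large. For such a $K$, Lemma~\ref{reduce}(b) shows that the compact set $\{(x_1,x_2)\in[0,1]^2:Kx_2\in\mathcal U\}$ lies in the basin, for small $\mu$ and then large $\Lambda$.

It remains to include $x_0$, whose second coordinate $x_{0,2}$ is positive. As a set of large values of $\log K$, the set where $Kx_{0,2}\notin\mathcal U$ is periodic and has density at most $\delta'/(\bar ub\tau)$. For small $\delta'$, the $N$ densities add up to less than one. Hence there are arbitrarily large $K$ that serve all the stimuli. Choose such a $K$, and then $\mu$ and $\Lambda$.

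The contraction on $Q$, and the entry of a compact set into the interior of $Q$, persist under small changes of all eight parameters. This gives an open set of circuits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{area}]
From (\ref{three}) and $\lambda\Gamma(t_e)=\Gamma(t_r)$,
\[
\Phi=b\int_0^\tau\max_{t'\le t}\big(\Gamma(t')e^{-b(t-t')}\big)\,dt .
\]
Since $g>0$, this increases strictly with $A$. Thus $\Phi$ is a nonconstant analytic function on $\mathcal A$. Its gradient is nonzero almost everywhere, so it maps absolutely continuous measures to absolutely continuous measures.

By the Riemann--Lebesgue lemma, for every continuous function $h$ on $\mathcal A$ and every integer $k\ne0$, the average of $h(\alpha)e^{2\pi iks(\alpha)}$ tends to zero as $H\to0$. Hence $(\alpha,s(\alpha))$ becomes uniformly distributed on $\mathcal A\times\mathbb R/\mathbb Z$.

Fix $n$, and take a compact subset $\mathcal K$ of the open set
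\[
\Omega_n=\bigcup_p\{(\alpha,s):s\in T_{p/n}(\lambda(\alpha))\}.
\]
For small $H$, Step 2 applies to every stimulus with $(\alpha,s(\alpha))\in\mathcal K$. Fix such an $H$. These stimuli form a compact set, and the choices in Steps 3 and 4 remain valid in a neighborhood of each of them. No special choice of $K$ is needed, since no initial state is prescribed. A finite covering shows that all of them are counted in $f_n$, once $K$, $1/\mu$ and $\Lambda$ are successively large enough.

Exhausting $\Omega_n$, the lower limit of $f_n$ is at least the normalized measure of $\Omega_n$. By Lemma~\ref{tongue}, this is the right side of (\ref{law}). These lower bounds add up to one, by the Lambert series $\sum_n\varphi(n)\lambda^n/(1-\lambda^n)=\lambda/(1-\lambda)^2$. On the other hand $\sum_nf_n\le1$, because two disjoint basins cannot both have area greater than $1/2$. Each lower bound is therefore also an upper bound for the upper limit.
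\end{proof}

\noindent\textbf{Grids that include zero amplitude.}
In the $(\omega,A)$ plane, Corollary~\ref{zero} also covers a $10\times10$ grid whose first row is $A=0$, with $M=10$. Assign the periods $2,\dots,10$ equally to the other ninety points. Since $c_0<-\rho$ for these points, we may choose $c<-\rho$ and $H<-(c+\rho)$.

For $A=0$ we then have $w\le c+\rho<-H$ at all times. So $x$ enters $[0,x_-]$ and stays there, and $f_x$ has a negative upper bound. The derivative of $\dot u$ with respect to $x$ tends to zero on this set as $\Lambda\to\infty$. The flow is then a contraction in a weighted maximum norm, and all solutions tend to one fixed point. This supplies the ten points of period one.

\medskip\noindent\textbf{Bounded searches are not universal.}
Theorem~\ref{main} uses unbounded parameters and transients. The last result shows that they cannot both be bounded.

\begin{proposition}
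Fix compact boxes of circuits and of stimuli, and fix $M\ge2$ and $M_t$. There is an $N_0$ such that, on any $N_0$ stimuli in the box, some diagram with values in $\{1,2\}$ is not returned by the finite test for any circuit in the box, any initial state in the unit square and any $\epsilon$.
\end{proposition}

\begin{proof}
The states after $M_t$ and $M_t+1$ cycles are analytic functions of the circuit, the stimulus and the initial state, on a neighborhood of a compact box. The condition that the test returns $1$ is thus definable in the real field with restricted analytic functions. This structure is o-minimal \cite{dries}, and every definable family of sets in an o-minimal structure has finite Vapnik--Chervonenkis dimension \cite{laskowski}. Take $N_0$ larger than this dimension. Among any $N_0$ stimuli, some subset is then never the exact set on which the test returns $1$. Assign period $1$ to that subset and period $2$ to the rest.
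\end{proof}

\section{Conclusions}

This article shows that two neural populations can realize any assignment of locking periods to finitely many periodic stimuli of positive amplitude. The optimization problem of Ref.~\onlinecite{alonso} therefore has exact solutions for any number of periods, and the flat distribution is only one of the possible targets. The responses are exponentially stable, attract most initial states, and persist under small changes of the circuit.

The choices made in Theorem~\ref{main} can be taken arbitrarily far along the limit of Theorem~\ref{area}. The same circuits can thus display any chosen diagram on a grid, while the areas of their locking regions approach the fixed values (\ref{law}). When the parameters are unrestricted, a coarse diagram need not represent the fine one.

The construction has limits. It requires large $|C_{12}|$, $C_{21}$ and $\tau_1$, so it leaves the numerical search domain of Ref.~\onlinecite{alonso}, and we give no bound on how small $H$ must be. Successive cycles of a response differ only slightly in $x_1$ and $x_2$, so the finite test needs a tolerance and a transient adapted to the circuit. Whether the objective function can vanish with weights in $[-20,20]$ and $\epsilon=0.001$ remains open. It would also be useful to know how quickly the parameters must grow with the number of stimuli, since this would measure the cost of storing a repertoire of rhythms in one small circuit.

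\begin{thebibliography}{99}

\bibitem{buzsaki} Buzs\'aki, G., and A. Draguhn. \emph{Neuronal oscillations in cortical networks.} Science 304 (2004): 1926.

\bibitem{trevisan} Trevisan, M. A., G. B. Mindlin, and F. Goller. \emph{Nonlinear model predicts diverse respiratory patterns of birdsong.} Phys. Rev. Lett. 96 (2006): 058103.

\bibitem{mendez} M\'endez, J. M., G. B. Mindlin, and F. Goller. \emph{Interaction between telencephalic signals and respiratory dynamics in songbirds.} J. Neurophysiol. 107 (2012): 2971.

\bibitem{wc} Wilson, H. R., and J. D. Cowan. \emph{Excitatory and inhibitory interactions in localized populations of model neurons.} Biophys. J. 12 (1972): 1.

\bibitem{decker} Decker, R., and V. W. Noonburg. \emph{A periodically forced Wilson--Cowan system with multiple attractors.} SIAM J. Math. Anal. 44 (2012): 887.

\bibitem{veltz} Veltz, R., and T. J. Sejnowski. \emph{Periodic forcing of inhibition-stabilized networks: Nonlinear resonances and phase-amplitude coupling.} Neural Comput. 27 (2015): 2477.

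\bibitem{perez} P\'erez-Cervera, A., T. M. Seara, and G. Huguet. \emph{Phase-locked states in oscillating neural networks and their role in neural communication.} arXiv:1905.06038 (2019).

\bibitem{yoshikawa} Yoshikawa, M., K. Ono, and T. Ueta. \emph{Bifurcations in a forced Wilson--Cowan neuron pair.} Nonlinear Theory and Its Applications, IEICE 14 (2023): 366.

\bibitem{ferrario} Ferrario, A., and J. Rankin. \emph{Cascades of periodic solutions in a neural circuit with delays and slow-fast dynamics.} Front. Appl. Math. Stat. 7 (2021).

\bibitem{contreras} Contreras-Aso, G., F. J. Mar\'in-Rodr\'iguez, and G. B. Mindlin. \emph{Torus breakdown and collective chaos in heterogeneously forced excitatory--inhibitory neural populations with cascaded synapses.} arXiv:2611.32826 (2026).

\bibitem{alonso} Alonso, L. M. \emph{Nonlinear resonances and multi-stability in simple neural circuits.} Chaos 27 (2017): 013118; arXiv:1609.02896.

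\bibitem{glass} Glass, L., and M. C. Mackey. \emph{A simple model for phase locking of biological oscillators.} J. Math. Biol. 7 (1979): 339.

\bibitem{keener} Keener, J. P., F. C. Hoppensteadt, and J. Rinzel. \emph{Integrate-and-fire models of nerve membrane response to oscillatory input.} SIAM J. Appl. Math. 41 (1981): 503.

\bibitem{granados} Granados, A., M. Krupa, and F. Cl\'ement. \emph{Border collision bifurcations of stroboscopic maps in periodically driven spiking models.} arXiv:1310.1054 (2013).

\bibitem{nagumo} Nagumo, J., and S. Sato. \emph{On a response characteristic of a mathematical neuron model.} Kybernetik 10 (1972): 155.

\bibitem{ding} Ding, E. J., and P. C. Hemmer. \emph{Exact treatment of mode locking for a piecewise linear map.} J. Stat. Phys. 46 (1987): 99.

\bibitem{bugeaud} Bugeaud, Y. \emph{Dynamique de certaines applications contractantes, lin\'eaires par morceaux, sur $[0,1)$.} C. R. Acad. Sci. Paris S\'er. I Math. 317 (1993): 575.

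\bibitem{laurent} Laurent, M., and A. Nogueira. \emph{Rotation number of interval contracted rotations.} arXiv:1704.05130 (2017).

\bibitem{sontag} Sontag, E. D. \emph{Feedforward nets for interpolation and classification.} J. Comput. Syst. Sci. 45 (1992): 20.

\bibitem{yarotsky} Yarotsky, D. \emph{Elementary superexpressive activations.} arXiv:2102.10911 (2021).

\bibitem{janson} Janson, S., and A. \"Oberg. \emph{A piecewise contractive dynamical system and election methods.} arXiv:1709.06398 (2017).

\bibitem{mishchenko} Mishchenko, E. F., and N. Kh. Rozov. \emph{Differential Equations with Small Parameters and Relaxation Oscillations.} Plenum Press, 1980.

\bibitem{szmolyan} Szmolyan, P., and M. Wechselberger. \emph{Relaxation oscillations in $\mathbb R^3$.} J. Differential Equations 200 (2004): 69.

\bibitem{hardy} Hardy, G. H., and E. M. Wright. \emph{An Introduction to the Theory of Numbers.} 5th ed., Chapter XXIII. Oxford University Press, 1979.

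\bibitem{dries} van den Dries, L. \emph{A generalization of the Tarski--Seidenberg theorem, and some nondefinability results.} Bull. Amer. Math. Soc. 15 (1986): 189.

\bibitem{laskowski} Laskowski, M. C. \emph{Vapnik--Chervonenkis classes of definable sets.} J. London Math. Soc. 45 (1992): 377.

\end{thebibliography}
\end{document}
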